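\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\h}{\widehat{h}}

\title[Galois orbits of periodic points]{Galois orbits of periodic points via interpolation determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Yap showed that most points of period $n$ of a polarized endomorphism over a number field have exponentially large Galois orbits. We give a short proof that estimates a single determinant by the product formula and the maximum principle. The proof also shows that the number of preperiodic points of degree at most $D$ is bounded by a polynomial in $D$, in every dimension.
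\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field and $X$ is a smooth, geometrically irreducible projective variety of dimension $k\geq 1$ over $K$. We consider an endomorphism $f$ of $X$ over $K$ which is polarized of degree $d\geq 2$, meaning that $f^*L\simeq L^{d}$ for some ample line bundle $L$. Put
$$\Per_n=\{x\in X(\Kb): f^n(x)=x\}.$$
Points are always counted without multiplicity. The Galois orbit of a point $x$ has $[K(x):K]$ elements, and we call this number the degree of $x$. Our purpose is to give a simpler proof of the following theorem of Dinh and Yap \cite[Theorem 1.1]{DY25}.

\begin{theorem}\label{t:periodic}
There is a constant $\lambda>1$, depending on $f$, such that for every large $n$, a proportion at least $1-\lambda^{-n}$ of the points of $\Per_n$ have degree at least $\lambda^n$. In particular, $[K(\Per_n):K]\geq\lambda^n$ for every large $n$.
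\end{theorem}

The lower bound for $[K(\Per_n):K]$ is due to Baker \cite{Bak06} on $\P^1$, and for abelian varieties it follows from work of Masser \cite{Mas84}. Yap \cite{Yap24} proved the theorem for surfaces. The proof in \cite{DY25} rests on Yap's quantitative equidistribution theorem, which requires Bergman kernel asymptotics and estimates of arithmetic volumes. That theorem has an exceptional hypersurface, whose periodic points are then counted using densities of currents. A study of the equilibrium measure on small cubes completes the argument. None of these steps is needed here. We retain from \cite{DY25} only standard facts on heights, Fakhruddin's embedding theorem, and the known size of $\Per_n$, for which any exponential lower bound would do.

The method applies equally to backward orbits.

\begin{theorem}\label{t:preimages}
There are a finite set $E\subset X(\Kb)$ with $f^{-1}(E)=E$ and a constant $\lambda>1$, both depending only on $f$, with the following property. If $a\in X(\Kb)\setminus E$ and $n$ is large in terms of $a$, then a proportion at least $1-\lambda^{-n}$ of the points of $f^{-n}(a)$ have degree at least $\lambda^n$.
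\end{theorem}

This contains \cite[Theorem 1.2]{DY25}, where the whole maximal totally invariant proper subvariety is excluded. We do not treat the other result of that paper, the rate of equidistribution in \cite[Theorem 1.3]{DY25}.

Both theorems follow quickly from the next one, in which $\h_f$ is the canonical height.

\begin{theorem}\label{t:count}
Let $f$ be an endomorphism of $\P^N$ of degree $d\geq2$ over $K$. There is a constant $e>0$, depending on $f$, such that for every sufficiently large real number $D$,
$$\#\big\{x\in\P^N(\Kb):\ [K(x):K]\leq D,\ \ \h_f(x)\leq D^{-N-1}\big\}\leq D^{e}.$$
\end{theorem}

In particular, at most $D^e$ preperiodic points have degree at most $D$. Yap \cite{Yap24} showed that these points lie on a hypersurface of degree polynomial in $D$. He obtained a polynomial bound for their number on $\P^1$, and for the number of periodic ones on $\P^2$ when there are only finitely many periodic curves. The general bound appears to be new.

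The closest model for our proof is Baker's argument on $\P^1$ \cite{Bak06}, which combines a determinant, the product formula and the pigeonhole principle at an archimedean place. Lemma \ref{l:forms} is a variant of Looper's construction \cite{Loo24}, which generalizes Baker's and is also used in \cite{Yap24}. The analytic estimate is the interpolation determinant method of Laurent \cite{Lau94}; see also Bombieri--Pila \cite{BP89}, and \cite{BJS22} for related counting methods in one-variable dynamics. What we add is to build the determinant on the conjugates of one small cluster of points, using forms of degree at least the number of these conjugates. A nonzero determinant then exists for trivial reasons, so no exceptional hypersurface arises.

\section{Forms adapted to the iterates}

In this section and the next, $f$ is an endomorphism of $\P^N$ of degree $d\geq 2$ over $K$. We fix a lift $F=(F_0,\dots,F_N)$, where the $F_i\in K[X_0,\dots,X_N]$ are forms of degree $d$ with no common zero other than $0$.

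For each place $v$ of $K$, fix an absolute value $|\cdot|_v$ on $\Kb$ that lies over $v$ and extends the usual real or $p$-adic absolute value. Let $\|\cdot\|_v$ be the maximum norm and put $n_v=[K_v:\Q_v]/[K:\Q]$. If $y_1,\dots,y_M\in\Kb^{N+1}\setminus\{0\}$ is a family of vectors permuted by $\Gal(\Kb/K)$, then the Weil height $h$ satisfies
\begin{equation}\label{e:height}
\sum_{j}h([y_j])=\sum_v n_v\sum_{j}\log\|y_j\|_v .
\end{equation}
We single out an archimedean place $v_0$ and use it to regard $\Kb$ as a subfield of $\C$. We write $\|\cdot\|$ for the maximum norm on $\C^{N+1}$.

\begin{lemma}\label{l:forms}
There are constants $C_v\geq1$, almost all equal to $1$, such that for every $n\geq1$ the space of forms of degree $d^n$ over $K$ is spanned by forms $W$ satisfying
\begin{equation}\label{e:W}
|W(z)|_v\leq C_v^{\,n}\,\|F^n(z)\|_v
\end{equation}
for all $v$ and all $z\in\Kb^{N+1}$. For $v=v_0$, this holds for all $z\in\C^{N+1}$.
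\end{lemma}

\begin{proof}
By the Nullstellensatz, there is an integer $r\geq d$ such that the ideal $(F_0,\dots,F_N)$ contains all forms of degree greater than $r$. Applying this to the forms $X_i^{r+1}$ gives $\|z\|_v^d\leq B_v\|F(z)\|_v$, with constants $B_v\geq1$ almost all equal to $1$. Since $d^{-1}+d^{-2}+\dots\leq1$, iteration yields
\begin{equation}\label{e:iterate}
\|F^j(z)\|_v\leq B_v\,\|F^n(z)\|_v^{\,d^{j-n}}\qquad(0\leq j\leq n).
\end{equation}

Every form of degree $m$ is a linear combination of products $P\cdot(Q\circ F)$ of degree $m$, where $P$ and $Q$ are monomials and $\deg P\leq r$. Indeed, for $m\leq r$ we take $Q=1$. For $m>r$ we write the form as $\sum G_iF_i$ and apply induction to the $G_i$, noting that $F_i\cdot(Q\circ F)=(X_iQ)\circ F$.

As $\deg Q\leq m/d$, we may start from $m=d^n$, decompose $Q$ in the same way, and continue. After $n-1$ steps the remaining monomial has degree at most $d\leq r$. So the forms of degree $d^n$ are spanned by the products
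$$W=\prod_{j=0}^{n-1}P_j\circ F^j,\qquad P_j \text{ monomials},\quad \deg P_j\leq r,\quad \sum_j d^j\deg P_j=d^n.$$
By \eqref{e:iterate}, these satisfy \eqref{e:W} with $C_v=B_v^r$.
\end{proof}

\begin{lemma}\label{l:lipschitz}
There is an integer $A\geq2$ such that for all $n\geq1$ and $z,z'\in\C^{N+1}$,
$$\|z'-z\|\leq A^{-n}\|z\|\quad\Longrightarrow\quad\|F^n(z')\|\leq2\|F^n(z)\|.$$
\end{lemma}

\begin{proof}
The map $F$ is Lipschitz on the ball of radius $2$, and $\|F\|$ has a positive minimum on the unit sphere. By homogeneity, there is an integer $A\geq 2$ such that $\|z'-z\|\leq\varepsilon\|z\|$ implies $\|F(z')-F(z)\|\leq A\varepsilon\|F(z)\|$ whenever $0\leq\varepsilon\leq1$. Apply this $n$ times, beginning with $\varepsilon=A^{-n}$.
\end{proof}

\section{Upper bound for points of small height and small degree}

The following proposition is the heart of the proof. With $C_v$ and $A$ as above, we set
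$$c_0=\frac{1+\log(2d)+\sum_v n_v\log C_v}{n_{v_0}\log 2},\qquad B=(N+1)\,d\,(12A)^{2N},$$
and we fix an integer $c>2c_0$.

\begin{proposition}\label{p:main}
Let $n$ and $D$ be positive integers with $2c^ND^{N+1}\leq d^n$. Then at most $B^n$ points $x\in\P^N(\Kb)$ satisfy
\begin{equation}\label{e:small}
[K(x):K]\leq D\qquad\text{and}\qquad h(f^n(x))\leq n.
\end{equation}
\end{proposition}

\begin{proof}
Put $T=cD$ and $s=2T^N$, so that $sD\leq d^n$. Every point of $\P^N(\C)$ is represented by a vector of norm $1$ having some coordinate equal to $1$. The other $N$ coordinates lie in the square $[-1,1]^2\subset\C$, which we cut into $(3(4A)^n)^2$ equal squares. This covers $\P^N(\C)$ by
$$(N+1)\big(3(4A)^n\big)^{2N}\leq B^n/d^n$$
cells, each of diameter at most $(4A)^{-n}$ in its affine chart. Since $s\leq d^n$, it suffices to show that no cell contains $s$ points satisfying \eqref{e:small}.

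Suppose that some cell does, say in the chart $X_0=1$. Let $z_1,\dots,z_s\in\{1\}\times\Kb^N$ represent these points, so that
\begin{equation}\label{e:cluster}
\|z_j\|=1,\qquad\|z_j-z_1\|\leq(4A)^{-n}\qquad(1\leq j\leq s).
\end{equation}
Extend this list to the list $z_1,\dots,z_M$ of all their distinct Galois conjugates. These vectors represent distinct points of $\P^N$, all satisfying \eqref{e:small}, and $M\leq sD\leq d^n$.

\medskip\noindent
\emph{Step 1: a nonzero determinant.}
For each $j$, some form of degree $d^n$ over $\Kb$ is nonzero at $z_j$ and vanishes at the other $M-1$ vectors: take a product of $M-1$ linear forms and a power of $X_0$. Evaluation at $z_1,\dots,z_M$ therefore maps the forms of degree $d^n$ onto $\Kb^M$. By Lemma \ref{l:forms}, there are forms $W_1,\dots,W_M$ over $K$ that satisfy \eqref{e:W} and for which
$$\Delta=\det\big(W_i(z_j)\big)_{1\leq i,j\leq M}\neq0.$$
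The Galois group permutes the columns, so $\Delta^2\in K^*$. Put
$$\delta_v=|\Delta|_v\Big/\prod_{j=1}^M\|F^n(z_j)\|_v .$$
The product formula, \eqref{e:height} and \eqref{e:small} give
\begin{equation}\label{e:lower}
\sum_v n_v\log\delta_v=-\sum_{j=1}^M h\big(f^n([z_j])\big)\geq-nM.
\end{equation}
On the other hand, we may expand the determinant and use \eqref{e:W} together with $M!\leq d^{nM}$ to get
\begin{equation}\label{e:upper}
\delta_v\leq C_v^{\,nM}\quad\text{for $v$ finite},\qquad
\delta_v\leq(dC_v)^{nM}\quad\text{for $v$ archimedean}.
\end{equation}

\medskip\noindent
\emph{Step 2: a better bound at $v_0$.}
For $t\in\C$, let $z_j(t)=z_1+t(z_j-z_1)$ if $j\leq s$, and $z_j(t)=z_j$ if $j>s$. The polynomial $\Delta(t)=\det\big(W_i(z_j(t))\big)$ satisfies $\Delta(1)=\Delta$. We claim that it is divisible by $t^{T^{N+1}}$.

Consider the Taylor expansion at $z_1$ of the map $(W_1,\dots,W_M):\{1\}\times\C^N\to\C^M$. There are at most $T^N$ monomials of degree less than $T$ in $N$ variables, so their coefficients span a subspace $U\subset\C^M$ of dimension at most $T^N$. Each of the first $s$ columns of $\Delta(t)$ can thus be written as $p_j(t)+t^Tq_j(t)$, where $p_j$ and $q_j$ are vector-valued polynomials and $p_j$ takes its values in $U$. Expand by multilinearity. A term with more than $T^N$ columns $p_j$ vanishes. Every other term has at least $s-T^N=T^N$ columns $t^Tq_j$. This proves the claim.

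Now let $|t|=2^n$. For $j\leq s$, \eqref{e:cluster} gives
$$\|z_j(t)-z_j\|=|t-1|\,\|z_j-z_1\|\leq2^{n+1}(4A)^{-n}\leq A^{-n}\|z_j\|.$$
By Lemma \ref{l:lipschitz}, we have $\|F^n(z_j(t))\|\leq2\|F^n(z_j)\|$ for these $j$, and this is trivially true for $j>s$. Expanding the determinant as before, we find
$$|\Delta(t)|\leq(2dC_{v_0})^{nM}\prod_{j=1}^M\|F^n(z_j)\|.$$
The maximum principle for $\Delta(t)/t^{T^{N+1}}$ on the disc $|t|\leq2^n$ now yields
\begin{equation}\label{e:gain}
\delta_{v_0}\leq2^{-nT^{N+1}}(2dC_{v_0})^{nM}.
\end{equation}

\medskip\noindent
\emph{Step 3: comparison.}
In \eqref{e:lower}, use \eqref{e:gain} at $v_0$ and \eqref{e:upper} at all other places. The weights $n_v$ of the archimedean places add up to $1$, so
$$-nM\leq nM\Big(\log(2d)+\sum_v n_v\log C_v\Big)-n\,T^{N+1}\,n_{v_0}\log2 .$$
This says that $T^{N+1}\leq c_0M$. But $M\leq sD=2T^ND$, hence $T\leq2c_0D$. This contradicts $T=cD$ and $c>2c_0$.
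\end{proof}

\section{Proofs of main theorems}

On $\P^N$, the canonical height \cite{CS93} satisfies $\h_f\circ f=d\,\h_f$ and $\h_f=h+O(1)$. In particular it vanishes at preperiodic points.

\begin{proof}[Proof of Theorem \ref{t:count}]
Let $n$ be the least integer with $d^n\geq2c^ND^{N+1}$, so that $d^n\leq2dc^ND^{N+1}$. If $\h_f(x)\leq D^{-N-1}$, then
$$h(f^n(x))=d^n\,\h_f(x)+O(1)\leq2dc^N+O(1).$$
The right side does not depend on $x$ or $D$, so it is at most $n$ when $D$ is large. By Proposition \ref{p:main}, applied with $\lfloor D\rfloor$, there are at most $B^n$ points to count. For large $D$ we also have $d^n\leq D^{N+2}$, so we can take $e=(N+2)\log B/\log d$.
\end{proof}

We return to a polarized endomorphism $f$ of $X$. By \cite[Corollary 2.2]{Fak03}, there is an embedding $X\subset\P^N$ over $K$ such that $f$ extends to an endomorphism of $\P^N$ of degree $d$ over $K$. From now on, $\h_f$ and $e$ refer to this extension.

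The closed set $\Per_n$ is finite, because a curve $Z$ contained in it would satisfy $L\cdot Z=d^n\,L\cdot Z$. Its size is given by the following result of Dinh, Nguy\^en and Truong.

\begin{theorem}[{\cite[Theorem 1.1]{DNT15}}]\label{t:DNT}
Consider a dominant meromorphic self-map of a compact K\"ahler manifold whose topological degree $d_t$ is larger than its other dynamical degrees. Then the set of isolated periodic points of period $n$ has $d_t^n+o(d_t^n)$ elements.
\end{theorem}

The dynamical degrees of $f$ on $X(\C)$ are $1,d,\dots,d^k$, since the K\"ahler class $c_1(L)$ is multiplied by $d$ under $f^*$. Hence $|\Per_n|\geq d^{kn}/2$ for large $n$.

\begin{proof}[Proof of Theorem \ref{t:periodic}]
Choose $\lambda>1$ with $\lambda^{e+1}<d^k$. Periodic points have canonical height zero, so Theorem \ref{t:count} applies with $D=\lambda^n$. For large $n$, the number of points of $\Per_n$ of degree less than $\lambda^n$ is therefore at most
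$$\lambda^{en}\leq\lambda^{-n}d^{kn}/2\leq\lambda^{-n}|\Per_n|.$$
In particular, some point of $\Per_n$ has degree at least $\lambda^n$, and so $[K(\Per_n):K]\geq\lambda^n$.
\end{proof}

For Theorem \ref{t:preimages} we need backward orbits to grow exponentially. As the rate does not matter, a Noetherian argument is enough.

\begin{lemma}\label{l:branching}
There are a finite set $E\subset X(\Kb)$ with $f^{-1}(E)=E$ and an integer $l\geq1$ such that $|f^{-n}(a)|\geq2^{\lfloor n/l\rfloor}$ for all $a\in X(\Kb)\setminus E$ and all $n\geq1$.
\end{lemma}

\begin{proof}
We work over $\Kb$. The map $f$ is finite and surjective, and it is flat because $X$ is smooth. Let $Y_m$ be the set of points with exactly one preimage under $f^m$. Its complement is the image of the open subset $\{x\neq y\}$ of the fibre product $\{(x,y):f^m(x)=f^m(y)\}$ under the flat map $(x,y)\mapsto f^m(x)$. So $Y_m$ is Zariski closed.

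We have $Y_{m+1}\subset Y_m$ and $f^{-1}(Y_{m+1})\subset Y_m$. The sets $Y_m$ therefore stabilize at some $E=Y_l$, and $f^{-1}(E)\subset E$. The decreasing sequence of closed sets $f^{-j}(E)$ also stabilizes, and the surjectivity of $f$ then gives $f^{-1}(E)=E$. Every point outside $E$ has at least two preimages under $f^l$, all of them outside $E$. The stated inequality follows.

Finally, $f$ maps $E$ bijectively onto itself because $E\subset Y_1$. Given an irreducible component $Z$ of $E$, some iterate $f^j$ with $j\geq1$ thus maps $Z$ bijectively onto itself. In characteristic zero this map has topological degree $1$, while the projection formula shows that its topological degree is $d^{j\dim Z}$. So $\dim Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:preimages}]
Take $E$ and $l$ from Lemma \ref{l:branching}, and choose $\lambda>1$ with $\lambda^{N+1}<d$ and $\lambda^{e+1}<2^{1/l}$. Let $a\notin E$. When $n$ is large, every $x\in f^{-n}(a)$ satisfies
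$$\h_f(x)=d^{-n}\,\h_f(a)\leq(\lambda^n)^{-N-1}.$$
By Theorem \ref{t:count}, at most $\lambda^{en}$ of these points have degree less than $\lambda^n$. For large $n$, this number is at most $\lambda^{-n}2^{\lfloor n/l\rfloor}\leq\lambda^{-n}|f^{-n}(a)|$.
\end{proof}

\begin{thebibliography}{DNT15}

\bibitem[Bak06]{Bak06}
M. Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem[BJS22]{BJS22}
G. Boxall, G. Jones and H. Schmidt, \emph{Rational values of transcendental functions and arithmetic dynamics}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1808.07676.

\bibitem[BP89]{BP89}
E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[CS93]{CS93}
G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

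\bibitem[DNT15]{DNT15}
T.-C. Dinh, V.-A. Nguy\^en and T. T. Truong, \emph{Equidistribution for meromorphic maps with dominant topological degree}, Indiana Univ. Math. J. \textbf{64} (2015), 1805--1828.

\bibitem[DY25]{DY25}
T.-C. Dinh and J. W. Yap, \emph{Lower bounds for Galois orbits of periodic points for polarized endomorphisms}, arXiv:2512.02343.

\bibitem[Fak03]{Fak03}
N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[Lau94]{Lau94}
M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. \textbf{66} (1994), 181--199.

\bibitem[Loo24]{Loo24}
N. R. Looper, \emph{Arakelov--Green's functions for dynamical systems on projective varieties}, arXiv:2404.06981.

\bibitem[Mas84]{Mas84}
D. W. Masser, \emph{Small values of the quadratic part of the N\'eron--Tate height on an abelian variety}, Compositio Math. \textbf{53} (1984), 153--170.

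\bibitem[Yap24]{Yap24}
J. W. Yap, \emph{Quantitative equidistribution of small points for canonical heights}, arXiv:2410.21679.

\end{thebibliography}

\end{document}
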